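\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\TD}{T^{\textsc{d}}}
\newcommand{\FD}{F^{\textsc{d}}}
\newcommand{\WD}{W^{\textsc{d}}}
\newcommand{\Bach}{\mathcal{B}^{ach}}

\newcounter{envcount}
\newenvironment{Stm}[1]%
{\par\bigskip\noindent\refstepcounter{envcount}\textbf{(\theenvcount)\enspace #1.}\ \itshape}%
{\par\medskip}

\begin{document}

\begin{center}
{\Large An elementary construction of the representation of the\\[2mm] causal logic for the Dirac system and the electron}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castrigiano, De Rosa and Moretti have shown that the flux of the Dirac current through achronal Borel sets defines a Poincar\'e covariant achronal localization. This yields a covariant representation of the causal logic for the Dirac system and for the electron. We give a short self-contained proof. One integration by parts turns the flux through a maximal achronal set into a volume integral over the future of that set. Covariance can be read off from this formula. Normalization follows from it by dilating a test function, because the probability outside the light cone tends to zero. The latter fact is obtained from Plancherel's theorem. We also give a brief proof that the Dirac localization is projection valued.
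\end{abstract}

\section{Introduction}

\textbf{Achronal localization.} Causality suggests that a massive quantum system should be assigned a probability of localization in every achronal Borel subset of Minkowski spacetime, with total probability $1$ on each maximal achronal set. This is the concept of achronal localization (AL) due to Castrigiano \cite{C24}. He shows that an AL obeys the causality condition and that it is equivalent to a representation (RCL) of the causal logic of Ceg{\l}a and Jadczyk \cite{CJ77}.

\textbf{Localization by flux.} The natural candidate for the probability is the flux of a conserved current. This idea is found in \cite{CJ79} and is carried out for smooth Cauchy surfaces in \cite{DM24}. A general maximal achronal set presents two difficulties. It is only Lipschitz. Moreover it need not be a Cauchy surface, as the light cone shows, so that probability might escape to infinity without crossing it. The main result of Castrigiano, De Rosa and Moretti \cite[(4) Theorem, sec.\,5]{CDM26} is that the flux of the Dirac current nevertheless defines a covariant AL.

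\textbf{The known proof.} The only proof we are aware of applies the general theorem \cite[(19)]{CDM25}. That theorem rests on a divergence theorem for open sets with almost Lipschitz boundary, which is established in \cite{CDM25} by geometric measure theory. It is applied to tubes of integral curves of a perturbed current. The tubes are controlled by a Lipschitz implicit function theorem and by estimates of Hausdorff measure and Minkowski content. This settles Cauchy surfaces. The remaining maximal achronal sets are reached by flattening them, which requires a pointwise decay of the current. In \cite{CDM26} the decay is supplied by the non-stationary phase method.

\textbf{Origin of the ingredients.} Formula (\ref{FF}) below is Gauss's formula for the region above a graph. To regard a boundary flux as a functional on test functions is the idea of the normal trace \cite{A83}, \cite{CF99}. Energy identities on Lipschitz hypersurfaces in spatially compact spacetimes go back to H\"ormander \cite{H90}; see \cite{HN11} for Dirac fields. The statement of Lemma (\ref{AC}) is known as asymptotic causality. See \cite{R81} for the Newton--Wigner localization and \cite[(71)]{C17}, \cite[(10)]{C20} for the Dirac system. We prove it by computing moments in momentum space, a familiar device for asymptotic velocities, used for instance in \cite{GJS04}. The results of sec.\,\ref{RCL} are those of \cite{CJ77} and \cite{C24}, and their proofs are included for completeness.

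\subsection*{Achievements of this work}

$\bullet$\; We prove the main theorem of \cite{CDM26} in full, see (\ref{MT}). The argument occupies secs.\,\ref{FLUX} and \ref{AL}. All achronal sets are treated at once, and the same identity gives both covariance and normalization. There are no integral curves, surface measures, approximating surfaces or pointwise decay estimates.

\noindent$\bullet$\; The covariant RCL for the Dirac system and for the electron follow in sec.\,\ref{RCL}. No result of \cite{C24}, \cite{CDM25} or \cite{CDM26} is assumed in any proof.

\noindent$\bullet$\; In sec.\,\ref{PV} we show that an AL is projection valued if it is so on spacelike hyperplanes. In \cite[sec.\,7.2]{CDM26} this is proved under an additional hypothesis on null sets, using pyramids and Vitali's covering theorem in three appendices. Our proof takes two paragraphs and does not need that hypothesis.

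\section{Notations and notions}\label{NN}

\textbf{Minkowski spacetime.} Events are written $\mathfrak{x}=(x_0,x)\in\R\times\R^3$. We put $\varpi(\mathfrak{x}):=x$ and write $xy$ for the scalar product in $\R^3$. The transitive relation $\mathfrak{x}\ll\mathfrak{y}$ means $y_0-x_0>|y-x|$. For any $N\subset\R^4$ the sets
\[
I^+(N):=\{\mathfrak{y}:\mathfrak{x}\ll\mathfrak{y}\text{ for some }\mathfrak{x}\in N\},\quad
I^-(N):=\{\mathfrak{y}:\mathfrak{y}\ll\mathfrak{x}\text{ for some }\mathfrak{x}\in N\}
\]
are open. An element $g=(\mathfrak{a},A)$ of $\tilde{\mathcal{P}}=ISL(2,\C)$ acts by $g\cdot\mathfrak{x}=\mathfrak{a}+L(A)\mathfrak{x}$, where $L(A)$ is the Lorentz matrix of $A$. The action preserves $\ll$ and Lebesgue measure.

\medskip\noindent
\textbf{Lipschitz functions.} We use three textbook facts on a Lipschitz function $u:\R^n\to\R$, see \cite[sec.\,3.1]{EG92}. It is differentiable almost everywhere. On every line it is the integral of its derivative, so that $\int\partial_ku=0$ if $u$ has compact support. Finally, $\nabla u=0$ almost everywhere on $\{u=0\}$.

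\medskip\noindent
\textbf{Achronal sets.} A set $\Delta\subset\R^4$ is \textbf{achronal} if no two of its points are related by $\ll$. Equivalently, it is the graph of a $1$-Lipschitz function $\tau$ on $\varpi(\Delta)$. If $\Delta\ne\emptyset$, McShane's formula $x\mapsto\inf_y(\tau(y)+|x-y|)$ extends $\tau$ to a $1$-Lipschitz function on $\R^3$. Hence every achronal set lies in a maximal one, and the \textbf{maximal achronal} sets are the graphs $\Lambda_\tau$ of the $1$-Lipschitz functions $\tau:\R^3\to\R$. The Lipschitz condition gives
\begin{equation}\label{EPI}
I^+(\Lambda_\tau)=\{\mathfrak{x}:x_0>\tau(x)\}.
\end{equation}
The Borel subsets of $\Lambda_\tau$ are the sets $\Lambda_\tau(E):=\{(\tau(x),x):x\in E\}$ with $E\subset\R^3$ Borel. The class of all achronal Borel sets is denoted by $\Bach$.

If $\Delta\in\Bach$ is the graph of $\tau$, then $\nabla\tau$ means the gradient of a $1$-Lipschitz extension of $\tau$ to $\R^3$. By the third fact above, any two extensions have the same gradient almost everywhere on $\varpi(\Delta)$.

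\medskip\noindent
\textbf{Achronal localization.} An \textbf{AL} is a map $T$ from $\Bach$ to the bounded nonnegative operators on a Hilbert space such that $T(\emptyset)=0$ and $\sum_nT(\Delta_n)=I$ strongly whenever the sets $\Delta_n\in\Bach$ partition a maximal achronal set. Passing to complements, one sees that $T$ is a normalized positive operator valued measure on each maximal achronal set.

\medskip\noindent
\textbf{Causal logic.} Write $\mathfrak{x}\perp\mathfrak{y}$ if the two events are distinct and not related by $\ll$. The set of events orthogonal to all points of $N$ is
\begin{equation}\label{PERP}
N^\perp=\R^4\setminus\big(N\cup I^+(N)\cup I^-(N)\big).
\end{equation}
It is Borel if $N$ is. Put $N^\land:=N^{\perp\perp}$. The \textbf{causal logic} $\mathcal{C}$ consists of the Borel sets $M$ with $M=M^\land$. It contains $N^\perp$ for every Borel set $N$, and its joins are $\bigvee_nM_n=(\bigcup_nM_n)^\land$.

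An \textbf{RCL} is a map $F$ from $\mathcal{C}$ to the bounded nonnegative operators such that $F(\emptyset)=0$ and $\sum_nF(M_n)=I$ strongly whenever the $M_n\in\mathcal{C}$ are mutually orthogonal with $\bigvee_nM_n=\R^4$.

Given a unitary representation $W$ of $\tilde{\mathcal{P}}$, an AL $T$ is \textbf{covariant} if $W(g)T(\Delta)W(g)^{-1}=T(g\cdot\Delta)$ for all $g$ and $\Delta$. Covariance of an RCL is defined in the same way.

\section{The Dirac system and its current}\label{DS}

We recall the standard setting \cite{T92}, in the conventions of \cite{CDM26}. The state space is $L^2(\R^3,\C^4)$. The Hamiltonian is $H=-\i\sum_{k=1}^3\alpha_k\partial_k+m\beta$ with $m>0$ and
\[
\alpha_0=I_4,\qquad \alpha_k=\begin{pmatrix}\sigma_k&0\\0&-\sigma_k\end{pmatrix},\qquad \beta=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},
\]
where $\sigma_k$ are the Pauli matrices. The unitary Fourier transformation $\mathcal{F}$ turns $H$ into multiplication by $h(p)=\sum_k\alpha_kp_k+m\beta$. This matrix has the eigenvalues $\pm\epsilon(p)$, where $\epsilon(p)=\sqrt{|p|^2+m^2}$. Its eigenprojections $\pi^\pm=\frac12(I_4\pm h/\epsilon)$ are smooth in $p$.

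Let $\mathcal{D}:=\mathcal{F}^{-1}C_c^\infty(\R^3,\C^4)$, a dense subspace. For $\psi\in\mathcal{D}$ put $\varphi^\pm:=\pi^\pm\mathcal{F}\psi\in C_c^\infty$. The \textbf{wave function} of $\psi$ is the smooth solution
\begin{equation}\label{WF}
\Psi(\mathfrak{x}):=(\e^{-\i x_0H}\psi)(x)=(2\pi)^{-3/2}\sum_\pm\int\e^{\i px}\,\e^{\mp\i x_0\epsilon(p)}\varphi^\pm(p)\,\d^3p
\end{equation}
of the Dirac equation $\i\partial_0\Psi=H\Psi$. The Dirac representation $\WD$ of $\tilde{\mathcal{P}}$ is the unitary representation for which $\WD(g)\psi$ has the wave function $s(A)\Psi(g^{-1}\cdot\mathfrak{x})$, where $s(A)=\operatorname{diag}(A,A^{*-1})$. It leaves $\mathcal{D}$ invariant, since Poincar\'e transformations preserve the class of smooth compactly supported amplitudes on the mass shell. It also leaves invariant the subspace $\mathcal{H}^e$ of positive energy, which is the state space of the \textbf{electron}.

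The \textbf{Dirac current} $\mathfrak{J}=(J_0,J)$ is given by
\[
J_i(\psi;\mathfrak{x}):=\langle\Psi(\mathfrak{x}),\alpha_i\Psi(\mathfrak{x})\rangle_{\C^4},\qquad i=0,1,2,3.
\]
We omit $\psi$ when it is fixed.

\begin{Stm}{Lemma}\label{CUR}
For $\psi\in\mathcal{D}$ the current is real and smooth, and
\begin{itemize}
\item[\emph{(a)}] $\operatorname{div}\mathfrak{J}:=\sum_{i=0}^3\partial_iJ_i=0$,
\item[\emph{(b)}] $|J|\le J_0$,
\item[\emph{(c)}] $\int J_0(t,x)\,\d^3x=\|\psi\|^2$ for all $t\in\R$,
\item[\emph{(d)}] $\mathfrak{J}(\WD(g)\psi;g\cdot\mathfrak{x})=L(A)\,\mathfrak{J}(\psi;\mathfrak{x})$ for all $g=(\mathfrak{a},A)$.
\end{itemize}
\end{Stm}

\noindent{\itshape Proof.} The matrices $\alpha_i,\beta$ are self-adjoint. So $\mathfrak{J}$ is real, and the Dirac equation gives $\operatorname{div}\mathfrak{J}=2\operatorname{Re}\langle\Psi,-\i m\beta\Psi\rangle=0$. Part (b) holds because $(\sum_kv_k\alpha_k)^2=|v|^2I_4$ for $v\in\R^3$. Part (c) is the unitarity of $\e^{-\i tH}$. Part (d) follows from $s(A)^*\alpha_is(A)=\sum_jL(A)_{ij}\alpha_j$. The upper block of this identity, $A^*\sigma_iA=\sum_jL(A)_{ij}\sigma_j$ with $\sigma_0=I_2$, defines $L(A)$. The lower block is obtained from it by taking adjugates.\qed

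\section{Flux through a maximal achronal set}\label{FLUX}

Let $\psi\in\mathcal{D}$ and $\Lambda=\Lambda_\tau$. The \textbf{flux measure} $\mu^\psi_\Lambda$ is the Borel measure on $\R^4$ defined by
\begin{equation}\label{FM}
\int f\,\d\mu^\psi_\Lambda:=\int f(\tau(x),x)\,\big(J_0(\tau(x),x)-J(\tau(x),x)\nabla\tau(x)\big)\,\d^3x .
\end{equation}
It is nonnegative by (\ref{CUR})(b) and $|\nabla\tau|\le1$. It is locally finite and carried by $\Lambda$. The next lemma describes it without reference to $\tau$.

\begin{Stm}{Lemma}\label{GL}
For every $f\in C_c^\infty(\R^4)$,
\begin{equation}\label{FF}
\int f\,\d\mu^\psi_\Lambda=-\int_{I^+(\Lambda)}\;\sum_{i=0}^3J_i\,\partial_if\;\d^4\mathfrak{x}.
\end{equation}
\end{Stm}

\noindent{\itshape Proof.} By (\ref{CUR})(a) the integrand on the right is $\operatorname{div}(f\mathfrak{J})$. The vector field
\[
(u_0,u)(s,x):=(f\mathfrak{J})(s+\tau(x),x)
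\]
is Lipschitz with compact support. At every $x$ where $\tau$ is differentiable, the chain rule gives
\[
\big(\operatorname{div}(f\mathfrak{J})\big)(s+\tau(x),x)=\partial_s\big(u_0-u\,\nabla\tau\big)(s,x)+\sum_{k=1}^3\partial_ku_k(s,x).
\]
Integrate over $s>0$ and $x\in\R^3$, using Fubini's theorem. By (\ref{EPI}) the left side yields the integral of $\operatorname{div}(f\mathfrak{J})$ over $I^+(\Lambda)$. The first term on the right yields $-\int(u_0-u\nabla\tau)(0,x)\,\d^3x=-\int f\,\d\mu^\psi_\Lambda$. The last sum has vanishing $x$-integral for each $s$.\qed

\begin{Stm}{Corollary}\label{COV}
For every $g\in\tilde{\mathcal{P}}$ and every Borel set $B\subset\R^4$,
\[
\mu^{\WD(g)\psi}_{g\cdot\Lambda}(g\cdot B)=\mu^\psi_\Lambda(B).
\]
\end{Stm}

\noindent{\itshape Proof.} The set $g\cdot\Lambda$ is maximal achronal, and $I^+(g\cdot\Lambda)=g\cdot I^+(\Lambda)$. Let $f\in C_c^\infty(\R^4)$. By (\ref{CUR})(d) and the chain rule,
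\[
\sum_iJ_i(\WD(g)\psi;g\cdot\mathfrak{x})\,(\partial_if)(g\cdot\mathfrak{x})=\sum_iJ_i(\psi;\mathfrak{x})\,\partial_i(f\circ g)(\mathfrak{x}).
\]
Integrate over $\mathfrak{x}\in I^+(\Lambda)$. Since $g$ preserves Lebesgue measure, (\ref{FF}) gives
\[
\int f\,\d\mu^{\WD(g)\psi}_{g\cdot\Lambda}=\int f\circ g\;\d\mu^\psi_\Lambda .
\]
Test functions determine a locally finite Borel measure, so the claim follows.\qed

\bigskip
To compute the total flux we need one dynamical fact. Here $m>0$ is decisive.

\begin{Stm}{Lemma}\label{AC}
For $\psi\in\mathcal{D}$ put $q(t):=\int_{|x|\ge|t|}J_0(t,x)\,\d^3x$. Then $q(t)\to0$ as $|t|\to\infty$.
\end{Stm}

\noindent{\itshape Proof.} Let $n\in\N$ and $t\ne0$. On the domain of integration $|x/t|^{2n}\ge1$. Hence (\ref{WF}) and Plancherel's theorem give
\[
q(t)^{1/2}\le\big\|\,|x/t|^{2n}\,\Psi(t,\cdot)\big\|\le\sum_\pm t^{-2n}\,\big\|(\nabla^2)^n\big(\e^{\mp\i t\epsilon}\varphi^\pm\big)\big\|,
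\]
where $\nabla^2$ is the Laplacian in $p$. By the product rule, $(\nabla^2)^n(\e^{\mp\i t\epsilon}\varphi^\pm)$ equals $\e^{\mp\i t\epsilon}$ times a polynomial in $t$ of degree at most $2n$ with coefficients in $C_c^\infty$. The coefficient of $t^{2n}$ is $(-1)^n|\nabla\epsilon|^{2n}\varphi^\pm$. Therefore
\[
\limsup_{|t|\to\infty}q(t)^{1/2}\le\sum_\pm\big\|\,|\nabla\epsilon|^{2n}\varphi^\pm\big\|.
\]
Since $|\nabla\epsilon(p)|=|p|/\epsilon(p)<1$, the right side tends to $0$ as $n\to\infty$.\qed

\begin{Stm}{Proposition}\label{NORM}
For every $\psi\in\mathcal{D}$ and every maximal achronal set $\Lambda$ one has $\mu^\psi_\Lambda(\R^4)=\|\psi\|^2$.
\end{Stm}

\noindent{\itshape Proof.} Let $\Lambda=\Lambda_\tau$. By (\ref{COV}), applied to a time translation, we may assume $\tau(0)=0$. Then $|\tau(x)|\le|x|$. We compare $\Lambda$ with the hyperplane $\Lambda_0=\{x_0=0\}$. By (\ref{EPI}) the sets $I^+(\Lambda)$ and $I^+(\Lambda_0)$ differ only within $\{|x|\ge|x_0|\}$.

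Choose a radially nonincreasing $f\in C_c^\infty(\R^4)$ with $f(0)=1$ and support in the Euclidean unit ball. Put $f_R(\mathfrak{x}):=f(\mathfrak{x}/R)$ and $C:=\sum_i\|\partial_if\|_\infty$. The function $\sum_iJ_i\partial_if_R$ vanishes for $|x_0|>R$, and by (\ref{CUR})(b) its modulus is at most $CJ_0/R$. Subtracting the formulas (\ref{FF}) for $\Lambda$ and $\Lambda_0$ we get
\[
\Big|\int f_R\,\d\mu^\psi_\Lambda-\int f_R\,\d\mu^\psi_{\Lambda_0}\Big|\le\frac{C}{R}\int_{-R}^Rq(t)\,\d t .
\]
Let $R\to\infty$. The right side tends to $0$, since $q\le\|\psi\|^2$ and $q(t)\to0$ by (\ref{AC}). On the left $0\le f_R\uparrow1$. So monotone convergence gives $\mu^\psi_\Lambda(\R^4)=\mu^\psi_{\Lambda_0}(\R^4)$, which equals $\|\psi\|^2$ by (\ref{CUR})(c).\qed

\section{Covariant AL of the Dirac system and of the electron}\label{AL}

The following is the main theorem of \cite{CDM26}.

\begin{Stm}{Theorem}\label{MT}
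There is exactly one AL $\TD$ on $L^2(\R^3,\C^4)$ such that
\begin{equation}\label{IR}
\langle\psi,\TD(\Delta)\psi\rangle=\int_{\varpi(\Delta)}\big(J_0(\psi;\tau(x),x)-J(\psi;\tau(x),x)\nabla\tau(x)\big)\,\d^3x
\end{equation}
for all $\psi\in\mathcal{D}$ and all $\Delta=\operatorname{graph}\tau\in\Bach$. It is covariant with respect to $\WD$.
\end{Stm}

\noindent{\itshape Proof.} For a $1$-Lipschitz function $\tau$ on $\R^3$ the matrix $I_4-\sum_k\alpha_k\partial_k\tau(x)$ is nonnegative almost everywhere. Define a linear map $V_\tau$ on $\mathcal{D}$ by
\[
(V_\tau\psi)(x):=\Big(I_4-\sum_{k=1}^3\alpha_k\,\partial_k\tau(x)\Big)^{1/2}\,\Psi(\tau(x),x).
\]
Then $|V_\tau\psi|^2$ is the integrand of (\ref{IR}). By (\ref{NORM}), $V_\tau$ extends to an isometry of $L^2(\R^3,\C^4)$ into itself. Given $\Delta\in\Bach$, choose $\Lambda=\Lambda_\tau\supset\Delta$ and put
\[
\TD(\Delta):=V_\tau^*\,1_{\varpi(\Delta)}\,V_\tau ,
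\]
where $1_E$ is multiplication by the indicator function of $E$. This operator is bounded and nonnegative, and it satisfies (\ref{IR}).

The right side of (\ref{IR}) does not depend on the choice of $\Lambda$, see sec.\,\ref{NN}. A bounded operator is determined by its quadratic form on $\mathcal{D}$. Hence $\TD(\Delta)$ is well defined, and uniqueness holds.

Clearly $\TD(\emptyset)=0$. If the sets $\Delta_n$ partition $\Lambda_\tau$, then the sets $\varpi(\Delta_n)$ partition $\R^3$, and $\sum_n\TD(\Delta_n)=V_\tau^*V_\tau=I$ strongly. So $\TD$ is an AL.

Finally, (\ref{IR}) says $\langle\psi,\TD(\Delta)\psi\rangle=\mu^\psi_\Lambda(\Delta)$. Thus (\ref{COV}) gives
\[
\langle\WD(g)\psi,\TD(g\cdot\Delta)\WD(g)\psi\rangle=\langle\psi,\TD(\Delta)\psi\rangle
\]
for all $\psi\in\mathcal{D}$, which is covariance.\qed

\bigskip
Let $j_e$ be the inclusion of $\mathcal{H}^e$ into $L^2(\R^3,\C^4)$. It is an isometry intertwining the electron representation $W^e:=j_e^*\WD j_e$ with $\WD$. This gives at once

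\begin{Stm}{Corollary}\label{EL}
$T^e(\Delta):=j_e^*\,\TD(\Delta)\,j_e$ defines a $W^e$-covariant AL of the electron. It satisfies \emph{(\ref{IR})} for $\psi\in\mathcal{D}\cap\mathcal{H}^e$.
\end{Stm}

\section{Covariant RCL for the Dirac system and the electron}\label{RCL}

Note that an achronal set $\Delta\subset M$ is maximal among the achronal subsets of $M$ if and only if $\Delta^\perp\cap M=\emptyset$. The next lemma is \cite[Corollary 1]{CJ77}. Its proof is a boundary point argument of the kind used by Casini \cite{Ca02} for orthomodularity.

\begin{Stm}{Lemma}\label{CJ}
Let $M\in\mathcal{C}$ and let $\Delta$ be maximal achronal in $M$. Then $\Delta^\perp=M^\perp$.
\end{Stm}

\noindent{\itshape Proof.} Put $N:=M^\perp$, so that $M=N^\perp$. Clearly $N\subset\Delta^\perp$. Suppose $\mathfrak{z}\in\Delta^\perp\setminus N$. By maximality $\mathfrak{z}\notin M$. So, by (\ref{PERP}), $\mathfrak{z}$ lies in $I^+(M)\cup I^-(M)$ and in $I^+(N)\cup I^-(N)$. As $M$ and $N$ are orthogonal, it lies either in both futures or in both pasts. By symmetry assume the former.

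Choose $\mathfrak{x}\in M$ with $\mathfrak{x}\ll\mathfrak{z}$. Since $\mathfrak{x}\notin I^+(N)$, the segment from $\mathfrak{x}$ to $\mathfrak{z}$ contains a boundary point $\mathfrak{y}$ of the open set $I^+(N)$. Then $\mathfrak{y}\notin I^+(N)$ and $\mathfrak{y}\ll\mathfrak{z}$. Also $\mathfrak{y}\notin N\cup I^-(N)$, since otherwise $\mathfrak{x}$ would belong to this set. Hence $\mathfrak{y}\in N^\perp=M$, and maximality gives $\mathfrak{y}\in\Delta\cup I^+(\Delta)\cup I^-(\Delta)$.

If $\mathfrak{y}\in\Delta\cup I^+(\Delta)$, then $\mathfrak{z}\in I^+(\Delta)$, contradicting $\mathfrak{z}\in\Delta^\perp$. If $\mathfrak{y}\in I^-(\Delta)$, then this open set meets $I^+(N)$, contradicting $N\subset\Delta^\perp$.\qed

\begin{Stm}{Theorem}\label{MR}
There are unique RCL $\FD$ and $F^e$ such that
\[
\FD(\Delta^\land)=\TD(\Delta),\qquad F^e(\Delta^\land)=T^e(\Delta)\qquad\text{for all }\Delta\in\Bach .
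\]
They are covariant with respect to $\WD$ and $W^e$, and $F^e=j_e^*\FD j_e$.
\end{Stm}

\noindent{\itshape Proof.} Let $T$ be $\TD$ or $T^e$. Given $M\in\mathcal{C}$, choose by Zorn's lemma maximal achronal subsets $\Delta$ of $M$ and $\Gamma$ of $M^\perp$. The closure of an achronal set is achronal. So $\Delta=\overline{\Delta}\cap M$ is Borel, and likewise $\Gamma$. The union $\Delta\cup\Gamma$ is disjoint and achronal. It is maximal achronal, since $(\Delta\cup\Gamma)^\perp=M^\perp\cap M=\emptyset$ by (\ref{CJ}). Hence $T(\Delta)=I-T(\Gamma)$. Keeping $\Gamma$ fixed, we see that $F(M):=T(\Delta)$ does not depend on the choice of $\Delta$. Clearly $F(\emptyset)=0$.

Let $M_n\in\mathcal{C}$ be mutually orthogonal with $\bigvee_nM_n=\R^4$, and let $\Delta_n$ be maximal achronal in $M_n$. The $\Delta_n$ are disjoint and their union is achronal. By (\ref{CJ}),
\[
\Big(\bigcup_n\Delta_n\Big)^\perp=\bigcap_nM_n^\perp=\Big(\bigvee_nM_n\Big)^\perp=\emptyset .
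\]
So the union is maximal achronal and $\sum_nF(M_n)=I$. Thus $F$ is an RCL.

Every $\Delta\in\Bach$ is maximal achronal in $\Delta^\land$, because $\Delta^\perp\cap\Delta^\land=\emptyset$. Hence $F(\Delta^\land)=T(\Delta)$. By (\ref{CJ}) every $M\in\mathcal{C}$ is of the form $\Delta^\land$. This gives uniqueness and the relation $F^e=j_e^*\FD j_e$. Since $g\cdot\Delta^\land=(g\cdot\Delta)^\land$, it also gives covariance.\qed

\section{Projection operator valuedness}\label{PV}

The proof of the following result in \cite{CDM26} includes the step of truncating a maximal achronal set by a horizontal hyperplane. We observe that this step alone suffices if the hyperplane is allowed to tilt. Part (a) of our proof is a well-known fact about positive operator valued measures.

\begin{Stm}{Theorem}\label{PVT}
If an AL $T$ is projection valued on every spacelike hyperplane, then it is projection valued.
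\end{Stm}

\noindent{\itshape Proof.} Fix a maximal achronal set $\Lambda_\tau$ and put $S(E):=T(\Lambda_\tau(E))$. Let $\mathcal{A}$ be the class of Borel sets $E\subset\R^3$ for which $S(E)$ is a projection. We must show that $\mathcal{A}$ contains all Borel sets.

(a) $\mathcal{A}$ is a $\sigma$-algebra. Indeed, it contains $\emptyset$ and is closed under complements. It is closed under increasing unions, because a strong limit of projections is a projection. Let $E,E'\in\mathcal{A}$ and $P:=S(E)$. From $0\le S(E\cap E')\le P$ and $0\le S(E'\setminus E)\le I-P$ we get $PS(E\cap E')=S(E\cap E')$ and $PS(E'\setminus E)=0$. So $S(E\cap E')=PS(E')$ is a self-adjoint product of two projections, hence a projection.

(b) Let $\sigma(x):=a+vx$ with $a\in\R$ and $|v|<1$, and put $E:=\{\tau<\sigma\}$. The function $\min\{\tau,\sigma\}$ is $1$-Lipschitz. Its graph is the disjoint union of $\Lambda_\tau(E)$ and $\Lambda_\sigma(\R^3\setminus E)$. Therefore
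\[
S(E)=I-T\big(\Lambda_\sigma(\R^3\setminus E)\big),
\]
which is a projection by assumption. As $a$ is arbitrary, the function $x\mapsto\tau(x)-vx$ is $\mathcal{A}$-measurable for each $|v|<1$. Taking differences, the coordinate functions are $\mathcal{A}$-measurable. The claim follows.\qed

\begin{Stm}{Corollary}
$\TD$ and $\FD$ are projection valued.
\end{Stm}

\noindent{\itshape Proof.} Since $V_0=I$, one has $\TD(\Lambda_0(E))=1_E$. Every spacelike hyperplane is of the form $g\cdot\Lambda_0$. So by covariance (\ref{PVT}) applies to $\TD$. The values of $\FD$ are values of $\TD$.\qed

\section{Concluding remarks}

The dynamical input (\ref{AC}) cannot be weakened, because it is a consequence of Theorem (\ref{MT}). Indeed, let $\tau(x)=|x|$ and $t>0$. Normalization on the graph of $\min\{\tau,t\}$ gives
\[
\big\langle\psi,\TD\big(\Lambda_\tau(\{|x|<t\})\big)\psi\big\rangle=\|\psi\|^2-q(t).
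\]
Normalization on the light cone $\Lambda_\tau$ then forces $q(t)\to0$ as $t\to\infty$. The backward cone gives the limit $t\to-\infty$.

The proofs of (\ref{GL}) and (\ref{NORM}) are not tied to the Dirac equation. They show that a divergence-free $C^1$ vector field with $|J|\le J_0$ has the same flux through all maximal achronal sets containing the origin, provided $q$ is bounded and tends to zero at infinity. Neither boundedness nor pointwise decay of the vector field is required.

\end{document}
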